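# The Height and Artin Invariant Strata of a Family of Varieties

Claude

*Autonomous unpublished manuscript*

*Abstract.* We attach a height to every step of the Hodge filtration of a variety in characteristic $p>0$, and an Artin invariant when this height is infinite. We give closed formulas for the cycle classes of the loci of given height and, for the middle cohomology in even dimension and odd characteristic, of the loci of given Artin invariant. The Hodge numbers are arbitrary. Deuring's formula, the formula for the $p$-rank strata of abelian varieties and the formulas for K3 surfaces are special cases.

## 1. Introduction

The supersingular elliptic curves in characteristic $p$ are the zeros of a section of the $(p-1)$-st power of the Hodge bundle, and this accounts for Deuring's mass $(p-1)/24$. For K3 surfaces the formal Brauer group gives a whole sequence of loci. Put
$$(p)_m=(p-1)(p^2-1)\cdots(p^m-1).$$
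Van der Geer and Katsura [G-K] showed that the locus of height $\ge m+1$ has class $(p)_m\lambda^m$, where $\lambda$ is the Hodge class. The locus of infinite height is stratified further by the Artin invariant [A], and the classes of those strata were found by Ekedahl and van der Geer [E-vdG]. Both results depend on $H^2(X,O_X)$ being one-dimensional. The extension to other varieties at the end of [G-K] is likewise confined to formal groups of dimension one.

In this paper we remove this restriction. Let $F^j$ be any step of the Hodge filtration on $H=H^n_{\rm dR}$ in a smooth proper family with degenerate Hodge spectral sequence, and let $r$ be the rank of $H/F^j$. We define a $j$-th height. When it is finite it counts the Newton slopes smaller than $j$. For a surface and $j=1$ it is the height of the formal Brauer group. We show that the locus where it is at least $r+m$ has class
$$(p)_m\,c_m(F^j). \tag{1}$$

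Where the height is infinite we define an Artin invariant $\sigma_0$. Suppose that the fibres have dimension $n=2j$ and that $p\ne2$. Let $b$ be the rank of $F^j/F^{j+1}$, let $c(t)$ be the Chern polynomial of $F^j$, and consider the difference operator
$$(D\Psi)(u,v)=\frac{\Psi(pu,v)-\Psi(u,pv)}{u-v} \tag{2}$$
on symmetric power series. Write $\Phi_\sigma$ for the part of degree $\nu=b-2\sigma+2$ of $D^{\sigma-1}\big(c(u)c(v)\big)$. Our main result is that the locus $\sigma_0\le\sigma$ has class
$$\tfrac12\big(\Phi_\sigma(-1,p)-\varepsilon\,p^{\nu/2}\,\Phi_\sigma(-1,1)\big). \tag{3}$$
Here $\varepsilon=0$ for odd $b$, and $\varepsilon=\pm1$ is a discriminant for even $b$. In particular we obtain the classes of the height strata and the Artin invariant strata for surfaces of any geometric genus.

Both invariants are read off from a pair of maps between two bundles, one linear and one $p$-linear. Dividing by a line in the kernel of the linear map gives a smaller pair. On Chern polynomials this step acts as a $p$-difference operator, and (1) and (3) follow by iteration.

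For abelian varieties (1) is due to van der Geer [G]. For $r=1$ formula (3) gives the Artin invariant classes of [E-vdG]. Our loci are unions of strata of $F$-zips in the sense of Moonen and Wedhorn [M-W]. For each fixed set of Hodge numbers Wedhorn and Ziegler [W-Z] have an algorithm for the classes of such strata; the point here is to have closed formulas for all Hodge numbers at once. The subspaces $K_i$ below and their role for tangent spaces come from the K3 case in [G-K] and [O]. The slope condition in Theorem (4.1) is the one occurring in Ekedahl's theory of Hodge–Witt numbers [E]. Our recursion is a form of Jing's operator for Hall–Littlewood functions [J].

The results have two limits. First, (1) and (3) are formulas of Porteous type: they count the components of a locus with positive multiplicities when it has the expected codimension. We give a criterion for this, but we do not verify it for a particular moduli space of surfaces with $p_g>1$. Second, the chief open question about supersingular K3 surfaces is whether they are all unirational. Zou [Z] has proved this for $\sigma_0\le 9$. We have not been able to settle the case $\sigma_0=10$, and nothing below bears on it.

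Throughout, $k$ is algebraically closed of characteristic $p$ and $S$ is a smooth equidimensional quasi-projective scheme over $k$. Chow groups have rational coefficients. For a vector bundle $V$ we write $\mathbb P(V)$ for its bundle of lines and $V^{(p)}$ for its Frobenius pull-back, so that $c_t(V^{(p)})=c_{pt}(V)$.

## 2. Frobenius Pencils

A *pencil* of rank $N$ consists of two vector bundles $P,Q$ of rank $N$, a linear map $\alpha:P\to Q$ and a $p$-linear map $\beta:P\to Q$. For a pencil over $k$ we define an increasing sequence of subspaces of $P$ by
$$K_0=0,\qquad K_{i+1}=\alpha^{-1}(\beta K_i),\qquad K=\bigcup_i K_i .$$
The *defect* is $\delta=\dim K$ if $\beta$ is injective on $K$, and $\delta=\infty$ otherwise. The *Artin invariant* $\sigma_0$ is the least $i$ such that $\beta$ is not injective on $K_i$. It is finite exactly when $\delta=\infty$. A *chain* of length $\sigma$ is a non-zero tuple $(x_1,\dots,x_\sigma)$ in $P$ with
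$$\alpha x_1=0,\qquad \alpha x_{i+1}=\beta x_i\quad(i<\sigma),\qquad \beta x_\sigma=0 .$$

**(2.1) Lemma.** *We have $\sigma_0\le\sigma$ if and only if there is a chain of length $\sigma$. This is a closed condition in families.*

*Proof.* A non-zero element of $K_\sigma\cap\ker\beta$ is the last term of a chain. Conversely, the last non-zero term of a chain lies in $K_\sigma\cap\ker\beta$. The equations are homogeneous if $x_i$ is given weight $p^{i-1}$, so they define a closed subset of a weighted projective bundle. $\square$

Given lines $\ell\subset\ker\alpha$ and $\kappa\supset\beta\ell$ we have a quotient pencil $(P/\ell,Q/\kappa)$. We mark its invariants with a prime.

**(2.2) Lemma.** *i) We have $\delta\ge\delta'+1$. ii) If $\beta\ell\neq0$ then $\delta=\delta'+1$ and $\sigma_0\le\sigma_0'+1$. iii) If $2\le\sigma_0<\infty$ we can choose $\ell$ with $\beta\ell\ne0$ and $\sigma_0=\sigma_0'+1$.*

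*Proof.* If $\beta\ell=0$ then $\delta=\infty$, so i) follows from ii). Let $\beta\ell=\kappa$. The inverse images $\tilde K_i$ of the $K_i'$ satisfy $\tilde K_0=\ell$ and $\tilde K_{i+1}=\alpha^{-1}(\beta\tilde K_i)$. Hence $K_i\subset\tilde K_i\subset K_{i+1}$. Thus $K'=K/\ell$ and $\beta K'=\beta K/\kappa$, which gives $\delta=\delta'+1$.

Next lift a chain of the quotient to $(x_2,\dots,x_\sigma)$. Changing $x_i$ by an element of $\ell$ leaves $\alpha x_i$ unchanged and changes $\beta x_i$ by an arbitrary element of $\kappa$. So we can arrange $\beta x_i=\alpha x_{i+1}$ and $\beta x_\sigma=0$, and choose $x_1\in\ell$ with $\beta x_1=\alpha x_2$. This proves ii).

For iii) take a shortest chain. Then $x_1\neq0$ and $\beta x_1\ne0$. With $\ell=kx_1$ we have $x_2\notin\ell$, so $(x_2,\dots,x_\sigma)$ gives a chain of the quotient. $\square$

**(2.3) Proposition.** *Let $1\le m\le N$. A pencil has $\delta\ge m$ if and only if there are flags $P_1\subset\dots\subset P_m\subset P$ and $0=Q_0\subset\dots\subset Q_m\subset Q$, indexed by dimension, with*
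$$\alpha P_i\subset Q_{i-1},\qquad \beta P_i\subset Q_i\qquad(1\le i\le m).\tag{4}$$
*These pencils form an irreducible closed subvariety $W_m$ of codimension $m$ in the space of all pairs $(\alpha,\beta)$. The variety $\tilde W_m$ of pencils with such flags maps birationally onto $W_m$. The map is an isomorphism over the open set where $\dim K_1=1$ and $\sigma_0>m$, and there $P_i=K_i$ and $Q_i=\beta K_i$.*

*Proof.* If the flags exist then $\delta\ge m$ by (2.2) i). If $m\le\delta<\infty$ they exist by (2.2) ii).

Let $\delta=\infty$ and $s=\dim K$. Choose $Q^0\supset\beta K\supset\alpha K$ of dimension $s-1$. In the pair $(K,Q^0)$ the source is larger than the target, so $\alpha$ has a kernel, and this persists in the quotient by $(\ell,\kappa)$. Repeating this gives $P_1,\dots,P_s=K$ and $Q_1,\dots,Q_{s-1}=Q^0$. In the pair $(P/K,Q/Q^0)$ the target is larger by one. Choose a hyperplane of the target containing the image of $\alpha$, then a hyperplane of the source that $\beta$ maps into it, and repeat. This gives complete flags with $\alpha\bar P_i\subset\bar Q_i$ and $\beta\bar P_i\subset\bar Q_{i+1}$. Their inverse images $P_{s+i}$ and $Q_{s-1+i}$ complete the flags, and (4) holds for all $i\le N$.

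The variety $\tilde W_m$ is a vector bundle over a product of flag varieties. The $i$-th step of the flags contributes $2(N-i)$ parameters and $(N-i+1)+(N-i)$ linear conditions. So $\tilde W_m$ is smooth and irreducible, and its dimension is $m$ less than that of the space of pencils.

The stated open set contains the pencil with $\alpha$ a nilpotent Jordan block and $\beta$ the standard Frobenius. On this set we find inductively $P_i=\alpha^{-1}(Q_{i-1})$ and $Q_i=\beta P_i$. These are kernels and images of bundle maps of constant rank, so they define an inverse morphism. $\square$

For a pencil on $S$ we let $S_m\subset S$ be the scheme-theoretic inverse image of $W_m$, and $A_\sigma\subset S$ the closed set where $\sigma_0\le\sigma$.

## 3. De Rham Cohomology

Let $f:\mathcal X\to S$ be smooth and proper. We assume that the sheaves $R^qf_*\Omega^i_{\mathcal X/S}$ are locally free and that the Hodge spectral sequence degenerates. Then $H=H^n_{\rm dR}(\mathcal X/S)$ carries the decreasing Hodge filtration $F^i$ and the increasing conjugate filtration $C_i$, both by subbundles. The inverse Cartier operator gives isomorphisms
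$$\varphi_i:(F^i/F^{i+1})^{(p)}\xrightarrow{\ \sim\ }C_i/C_{i-1},$$
and the $C_i$ and $\varphi_i$ are horizontal for the Gauss–Manin connection; see [K1], [M-W]. In what follows $H$ may be replaced by any direct summand compatible with these structures.

Fix $j$, and let $r$ be the rank of $H/F^j$. The *$j$-th pencil* is
$$P=F^j,\qquad Q=H/C_{j-1},$$
with $\alpha$ the natural map and $\beta$ induced by $\varphi_j$. Thus $\ker\alpha=F^j\cap C_{j-1}$, and on each fibre $\ker\beta=F^{j+1}$. The $\varphi_i$ with $i\ge j$ give
$$c_t(Q)=c_{pt}(P).\tag{5}$$
We call $r+\delta$ the *$j$-th height* of a fibre.

**(3.1) Remark.** For a K3 surface and $j=1$ we have $F^1\cap C_1=H^1(Z_1)$ by [G-K, (7.1)], where $B_i\subset Z_1\subset\Omega^1$ are Illusie's sheaves. The exact sequences $0\to B_{i+1}\to Z_1\to\Omega^1/B_i\to0$ given by the Cartier operator show inductively that $K_i$ is the image of $H^1(B_i)$. By [G-K, (11.9)] our $\sigma_0$ is then the usual Artin invariant.

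## 4. Characterization of the Heights

Let $X$ be smooth and proper over $k$, with torsion-free crystalline cohomology and degenerate Hodge spectral sequence. Let $M=H^n_{\rm cris}(X/W(k))$, with Frobenius $\phi$, and put $M^i=M\cap\phi^{-1}(p^iM)$. We use two facts.

By the theorem of Mazur and Ogus [B-O, §8], the images of $M^i$ and $p^{-i}\phi M^i$ in $H=M/pM$ are $F^i$ and $C_i$, and $p^{-i}\phi$ induces $\varphi_i$. By Katz [K2, 1.6.1], if a break point of the Newton polygon lies on the Hodge polygon, then $M$ is the direct sum of two crystals whose polygons are the parts to the left and to the right of that point.

Write $h^i=\dim F^i/F^{i+1}$, and let $\mu$ run over the Newton slopes, with multiplicities.

**(4.1) Theorem.** *The $j$-th height is finite if and only if*
$$\sum_{\mu<j}(j-\mu)=\sum_{i<j}(j-i)h^i.\tag{6}$$
*In that case it equals the number of slopes $\mu<j$.*

*Proof.* Condition (6) says that the Newton polygon meets the line of slope $j$ supporting the Hodge polygon. Assume this. By Katz's theorem $M=M'\oplus M''$, where $M'$ carries the Newton slopes $<j$ and has Hodge slopes $\le j$, while $M''$ has Hodge slopes $\ge j$. The pencil splits accordingly.

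For $M''$ we have $C_{j-1}=0$, hence $K=0$. On $M'$ the operator $V=p^j\phi^{-1}$ is integral and nilpotent modulo $p$. In $M'/pM'$ we have $F^j=\operatorname{im}V$ and $C_{j-1}=\ker V$, and $\beta$ is the inverse of the bijection $Q\to P$ induced by $V$. So $K_{i+1}=P\cap V^{-1}K_i$, and hence $K=P$. This gives $r+\delta=\operatorname{rank}M'$.

Conversely, assume $\delta<\infty$. Let $R\subset H$ be the inverse image of $\beta K$. It has dimension $h=r+\delta$, and $R\cap F^j=K$. So $R$ maps onto $H/F^j$. Moreover $K$ injects into $F^j/F^{j+1}$, so the Hodge polygon has the value $w=\sum_{i<j}ih^i+j\delta$ at $h$, and $(h,w)$ lies on the supporting line. The operator $p^{-w}\bigwedge^h\phi$ is integral on $\bigwedge^hM$.

Choose a basis of $R$ consisting of a basis of $K$ and, for each $i<j$, of vectors in $F^i$ lifting a basis of $F^i/F^{i+1}$. Lift these to $M^j$ and $M^i$, and apply $p^{-j}\phi$ and $p^{-i}\phi$ respectively. Modulo $p$ we get lifts of a basis of $\beta K$ together with a basis of $C_{j-1}$, hence again a basis of $R$. Thus $p^{-w}\bigwedge^h\phi$ is not nilpotent modulo $p$, and the Newton polygon passes through $(h,w)$. $\square$

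**(4.2) Corollary.** *If $X$ is a surface and $n=2$, the first height is the height of the formal Brauer group.*

*Proof.* This group has dimension $p_g=h^0$. By [A-M] and [Il] its largest $p$-divisible quotient has dimension $\sum_{\mu<1}(1-\mu)$, and its height is the number of slopes $\mu<1$. So the group is $p$-divisible exactly when (6) holds. $\square$

## 5. The Case of Infinite Height

In this section $p\neq2$. An *orthogonal zip* of type $(r,b)$, with $r\ge1$, consists of a non-degenerate quadratic bundle $H$ of rank $b+2r$, two isotropic subbundles $E,C$ of rank $r$, and an isometry
$$\varphi:G^{(p)}\to C^\perp/C,\qquad\text{where } G=E^\perp/E .$$
Its pencil is $P=E^\perp$, $Q=H/C$. If the fibres of $f$ have dimension $n=2j$, the cup product makes $H^n_{\rm dR}$ an orthogonal zip with $E=F^{j+1}$ and $C=C_{j-1}$, and its pencil is the $j$-th pencil.

For odd $b$ we put $\varepsilon=0$. For $b=2d$ choose a maximal isotropic $\Lambda\subset G$. Let $L\supset E$ and $L'\supset C$ be the inverse images of $\Lambda$ and $\varphi\Lambda$, and put
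$$\varepsilon=(-1)^{\dim(L\cap L')-d}.$$
Changing the family of $\Lambda$ changes the families of both $L$ and $L'$. So $\varepsilon$ is well defined and locally constant, and we assume it is constant on $S$. We call $\sigma\ge1$ *admissible* if $\nu=b-2\sigma+2$ is positive, or if $\nu=0$ and $\varepsilon=-1$.

Consider pairs $(\ell,E^+)$, where $E^+\supset E$ is isotropic of rank $r+1$ and $\ell\subset E^+\cap C$ is a line. Define $C^+\supset C$ by $C^+/C=\varphi(E^+/E)$. Then
$$H'=\ell^\perp/\ell,\qquad E'=E^+/\ell,\qquad C'=C^+/\ell$$
is an orthogonal zip of type $(r,b-2)$, which we call the *reduction*. Taking $\Lambda\supset E^+/E$ shows that it has the same sign. If $\ell\not\subset E$ then $E^+=E+\ell$.

**(5.1) Lemma.** *If $\ell\not\subset E$, the reduction has the same Artin invariant as the quotient pencil $(P/\ell,Q/\beta\ell)$.*

*Proof.* The quotient pencil $(E^\perp/\ell,H/C^+)$ contains the pencil $((E^+)^\perp/\ell,\ell^\perp/C^+)$ of $H'$. The image of $\beta$ lies in $C^\perp/C^+\subset\ell^\perp/C^+$, and $\alpha^{-1}(\ell^\perp/C^+)=(E^+)^\perp/\ell$. So the two pencils have the same $K_i$. $\square$

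**(5.2) Corollary.** *If $b\ge1$ and $\sigma_0<\infty$, then $\sigma_0$ is admissible.*

*Proof.* Let $\sigma_0\ge2$. By (2.2) and (5.1) there is a reduction with invariant $\sigma_0-1$, so $b\ge2$. For $b\ge3$ use induction. For $b=2$ the reduction has $\beta=0$, so $\sigma_0=2$ and $E'\cap C'\ne0$. Since $E\cap C=0$ we have $\dim E^+\cap C^+\le2$. Hence $\dim E'\cap C'=1$ and $\varepsilon=-1$. $\square$

The triples $(E,C,\varphi)$ on a fixed quadratic space form a smooth scheme. Its quotient by the orthogonal group is the stack $\mathcal Z_b$ of orthogonal zips of type $(r,b)$. We call a zip on $S$ *versal* if $S\to\mathcal Z_b$ is smooth. For a versal zip let $Y$ be the projective $S$-scheme of pairs $(\ell,E^+)$, and put
$$Y^\circ=\{\ell\subset C\cap E^\perp,\ \ell\not\subset E\}\subset Y,\qquad \tilde A=\{\ell\subset E\cap C\}\subset\mathbb P(E).$$
For a fixed isotropic line the condition $\ell\subset C$ is smooth of codimension $b+r-1$. The isotropic lines in $E^\perp$ outside $E$ depend on $b+r-2$ parameters, and those in $E$ on $r-1$. So $Y^\circ$ and $\tilde A$ are smooth, with
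$$\dim Y^\circ=\dim S-1,\qquad \dim\tilde A=\dim S-b.\tag{7}$$

**(5.3) Lemma.** *Let $H$ be versal and $b\ge2$. Then $H'$ is versal on $Y$. If $T\subset Y$ is the inverse image of a closed subset of $\mathcal Z_{b-2}$, its generic points lie in $Y^\circ$. At each of them where $\dim C'\cap E'^\perp\le1$ we have $C\cap E^\perp=\ell$.*

*Proof.* The scheme $Y$ is smooth over the stack $\mathcal Y$ of zips with a pair $(\ell,E^+)$. So it suffices to study $\mathcal Y\to\mathcal Z_{b-2}$.

Let $H'$ be given over some base. Locally any $(H,\ell)$ with $\ell^\perp/\ell=H'$ is the sum of $H'$ and a hyperbolic plane. Its automorphisms inducing the identity on $H'$ form a smooth connected group. In this $H$ the subbundles $E^+$ and $C^+$ are determined. It remains to choose a hyperplane $E\subset E^+$, a hyperplane $C/\ell\subset C'$, and an isometry $\varphi$ which takes $(E^+/E)^{(p)}$ to $C^+/C$ and induces $\varphi'$. Such isometries form a torsor under a smooth connected group.

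Hence $\mathcal Y\to\mathcal Z_{b-2}$ is smooth with irreducible fibres. At the general point of a fibre $\ell\not\subset E$. There $(C\cap E^\perp)/\ell$ is the intersection of $C'\cap E'^\perp$ with a general hyperplane of $C'$. $\square$

**(5.4) Proposition.** *Let $H$ be versal and $\sigma$ admissible. Every component of $A_\sigma$ has codimension $b-\sigma+1$, and $C\cap E^\perp$ is a line at its generic point. The map $\tilde A\to A_1$ is birational. For $\sigma\ge2$ the locus $A'_{\sigma-1}\subset Y$ defined by $H'$ maps birationally onto $A_\sigma$.*

*Proof.* We have $A_1=\{E\cap C\ne0\}$. At a generic point of $\tilde A$ the subspace $C/\ell$ of $\ell^\perp/\ell$ is general, so it meets $(E/\ell)^\perp$ trivially. For $b=0$ this uses $\varepsilon=-1$. Together with (7) this settles $\sigma=1$.

Let $\sigma\ge2$. By induction $A'_{\sigma-1}$ has pure codimension $b-\sigma$ in $Y$. By (5.3) its generic points lie in $Y^\circ$ and satisfy $C\cap E^\perp=\ell$. Now $Y^\circ\to S$ is an immersion over the open set where $\dim C\cap E^\perp\le1$. So $A'_{\sigma-1}$ maps birationally onto a closed set $B$ of pure codimension $b-\sigma+1$. By (2.2) and (5.1) we have $A_\sigma\setminus A_1\subset B\subset A_\sigma$.

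It remains to show $A_1\subset B$. At a general point of $A_1$ put $\ell=E\cap C=C\cap E^\perp$. Then $E/\ell$ and $C/\ell$ are dual to each other. Their orthogonal complement in $\ell^\perp/\ell$ is identified with both $G$ and $C^\perp/C$. So $\varphi$ defines an $\mathbb F_p$-structure on the quadratic space $G$. It has a rational isotropic line. This is automatic for $b\ge3$, and for $b=2$ it is the condition $\varepsilon=-1$. Taking this line for $E^+/E$ we get $E'\cap C'\ne0$, hence a point of $A'_1\subset A'_{\sigma-1}$. $\square$

## 6. The Tangent Spaces

We return to the family $f$. For a tangent vector $\xi$ at $s\in S$, the Gauss–Manin connection gives a map $\theta_\xi:F^j/F^{j+1}\to H/F^j$. Suppose that $\dim K_1=1$ at $s$. Then $F^j+C_{j-1}$ is the kernel of a linear form $\omega$, and we have a map
$$T_sS\to(F^j/F^{j+1})^\vee,\qquad \xi\mapsto\omega\circ\theta_\xi.\tag{8}$$

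**(6.1) Proposition.** *i) If $s\in S_m$ and $\sigma_0>m$, the tangent space of $S_m$ at $s$ is $\{\xi:\omega(\theta_\xi K_m)=0\}$. If moreover (8) is surjective, then $S_m$ is smooth of codimension $m$ at $s$. ii) In the orthogonal case, if (8) is surjective then $H$ is versal at $s$.*

*Proof.* i) Trivialize $H$ along $\xi$ by the connection. Then $C_{j-1}$ and $\varphi_j$ are constant, so $\beta P_i$ is constant for any first order deformation $P_i$ of $K_i$. Let $R_i\subset H$ be the inverse image of $\beta K_{i-1}$. By (2.3), $\xi$ is tangent to $S_m$ if and only if the kernel $K_i$ of $R_i\to H/F^j$ deforms with $F^j$ for all $i\le m$. The cokernel of this map is the line dual to $\omega$, so the condition is $\omega(\theta_\xi K_i)=0$. The space $K_m$ has dimension $m$ and injects into $F^j/F^{j+1}$, and $S_m$ has codimension at most $m$. This gives the second assertion.

ii) Any first order deformation of a zip can be trivialized so that $H$, $C$ and $\varphi$ are constant. It then comes from moving $E$ by an element of $\mathfrak{so}(H)=\bigwedge^2H$. Elements of $C\wedge H$ and of $\bigwedge^2E^\perp$ give trivial deformations. Since $C+E^\perp$ is a hyperplane, every deformation is therefore given by some $\psi\in\operatorname{Hom}(E,G)$. Its class depends only on $\psi(\omega)$, where $\omega$ is viewed as an element of $E\cap C^\perp$. If (8) is surjective, all values of $\psi(\omega)$ occur in the family. $\square$

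For the primitive cohomology of K3 surfaces of degree prime to $p$, the map (8) is an isomorphism on the moduli stack.

## 7. The Loci of Given Height

A pencil on $S$ is a section $s$ of the vector bundle $\operatorname{Hom}(P,Q)\oplus\operatorname{Hom}(P^{(p)},Q)$, in which the varieties $W_m$ form a closed subscheme of pure codimension $m$. So every component of $S_m$ has codimension at most $m$. We define $[S_m]=s^![W_m]$, a class supported on $S_m$. If $S_m$ has codimension $m$, this is the sum of its components with positive multiplicities [F, 7.1].

Define power series $q(t)=\sum q_it^i$ and $e(t)=\sum e_it^i$ by
$$q(t)=c_t(Q)/c_t(P),\qquad e(pt)=q(t)\,e(t),\qquad e_0=1 .$$
Thus $e_i$ is a universal polynomial in $q_1,\dots,q_i$. On $\pi:\mathbb P(P)\to S$, with tautological line $\ell$, put $z=c_1(\ell^\vee)$ and
$$\partial(x)=\pi_*\big(x\cdot c_N(Q\otimes\ell^\vee)\big),\qquad e'(t)=\frac{e(t)}{1-zt}.$$
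The series $e'$ is the one attached to $q(t)(1-zt)/(1-pzt)$.

**(7.1) Lemma.** *We have $\partial(e'_i)=(p^{i+1}-1)\,e_{i+1}$ and $\partial\big(e'(u)e'(v)\big)=D\big(e(u)e(v)\big)$.*

*Proof.* From $\pi_*z^{N-1+i}=c_i(-P)$ we get $\partial(z^i)=q_{i+1}$. Hence
$$\partial\Big(\frac1{1-zt}\Big)=\frac{q(t)-1}{t},\qquad \partial\Big(\frac1{(1-zu)(1-zv)}\Big)=\frac{q(u)-q(v)}{u-v}.$$
Multiply by $e(t)$ and by $e(u)e(v)$ respectively. $\square$

**(7.2) Theorem.** *For any pencil of rank $N$ and $1\le m\le N$ we have $[S_m]=(p)_m\,e_m$. In particular, for a family as in Section 3 the locus where the $j$-th height is at least $r+m$ has class*
$$(p-1)(p^2-1)\cdots(p^m-1)\,c_m(F^j).$$

*Proof.* By (2.3), $[W_m]$ is the direct image of $[\tilde W_m]$. Over the bundle of pairs of flags, $\tilde W_m$ is a subbundle of the bundle of all pencils. So $[S_m]$ is the direct image of the top Chern class of the quotient. The graded pieces of this quotient are
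$$\operatorname{Hom}(P_i/P_{i-1},Q/Q_{i-1}),\qquad \operatorname{Hom}\big((P_i/P_{i-1})^{(p)},Q/Q_i\big).$$
Put $\ell=P_1$, $\kappa=Q_1$ and $w=c_1(\kappa^\vee)$, and push forward first to $\mathbb P(P)\times_S\mathbb P(Q)$. By induction on $m$, applied to the quotient pencil, we obtain
$$c_N(Q\otimes\ell^\vee)\cdot g\cdot(p)_{m-1}\,\bar e_{m-1},\qquad g=c_{N-1}\big((Q/\kappa)\otimes\ell^{-p}\big).$$
Here $\bar e$ is attached to $q(t)(1-zt)/(1-wt)$, so $\bar e_{m-1}$ is a polynomial in $w$ of degree less than $N$.

The class $(pz-w)g=c_N(Q\otimes\ell^{-p})$ comes from $\mathbb P(P)$, and $g$ has direct image $1$. So $w^ig$ has direct image $(pz)^i$ on $\mathbb P(P)$ for $i<N$. Integration over $\kappa$ therefore replaces $g\,\bar e_{m-1}$ by $e'_{m-1}$, and
$$[S_m]=(p)_{m-1}\,\partial(e'_{m-1})=(p)_m\,e_m .$$
For the $j$-th pencil we have $e(t)=c_t(F^j)$ by (5). $\square$

## 8. The Loci of Given Artin Invariant

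Let $p\ne2$ and let $H$ be an orthogonal zip. Here $q(t)=c_t(E^\vee)/c_t(C)$. The isometry $\varphi$ gives $c_{pt}(G)=c_t(G)\,q(t)q(-t)$. It follows that
$$c_t(G)=e(-t)e(t),\qquad c_t(H-E-C)=c_t(G)\,q(t)=e(-t)e(pt).\tag{9}$$

We begin with $\sigma=1$. The following is a standard type of formula for isotropic subbundles; we include a proof in order to fix the sign.

**(8.1) Lemma.** *If $H$ is versal and $1$ is admissible, the reduced locus $A_1$ satisfies*
$$2[A_1]=c_b(H-E-C)-\varepsilon\,p^{b/2}c_b(G).$$

*Proof.* For $b=0$ both sides equal $2$, so let $b\geq 1$. After an étale double cover we may assume that $H$ is oriented. Let $\mathcal Q\subset\mathbb P(H)$ be the quadric bundle; it has class $2z$. The class of $\mathbb P(C)$ in $\mathbb P(H)$ is $\chi(z)=\sum_i c_i(H/C)z^{b+r-i}$. So on $\mathcal Q$ the self-intersection formula gives $2z\,[\mathbb P(C)]=\chi(z)$.

For odd $b$ we have $\chi(0)=c_r(C^\vee)\,c_b(C^\perp/C)=0$. For $b=2d$ we use the Euler class $\operatorname{eu}(V)$ of an oriented quadratic bundle of rank $2a$ [E-G1]. It equals $\pm c_a(\Lambda^\vee)$ for a maximal isotropic subbundle $\Lambda$, the sign being given by the family of $\Lambda$, and its square is $(-1)^ac_{2a}(V)$. With the induced orientations we have
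$$\operatorname{eu}(H)=c_r(C^\vee)\operatorname{eu}(C^\perp/C)=z\operatorname{eu}(\ell^\perp/\ell).$$
Thus the identity
$$2[\mathbb P(C)]=\frac{\chi(z)-\chi(0)}{z}+(-1)^d\operatorname{eu}(C^\perp/C)\operatorname{eu}(\ell^\perp/\ell),\tag{10}$$
with the last term omitted for odd $b$, holds after multiplication by $z$.

It is enough to prove (10) in the Chow ring of a fixed quadric, equivariant for the stabilizer of $C$ in the special orthogonal group [E-G2]. This ring injects into the equivariant Chow ring of the fixed points of a maximal torus [Br]. At each fixed point $z$ is a non-zero weight. So $z$ is not a zero divisor, and (10) follows.

By (7) the restriction of $[\mathbb P(C)]$ to $\mathbb P(E)$ is $[\tilde A]$, whose direct image is $[A_1]$. The first term of (10) has direct image $c_b(H-E-C)$. On $\mathbb P(E)$ we have $\operatorname{eu}(\ell^\perp/\ell)=c_{r-1}((E/\ell)^\vee)\operatorname{eu}(G)$, with direct image $(-1)^{r-1}\operatorname{eu}(G)$. Finally, $L$ and $L'$ lie in the same family exactly when $\dim L\cap L'\equiv d+r \pmod 2$. Hence $\operatorname{eu}(C^\perp/C)=(-1)^r\varepsilon\,p^d\operatorname{eu}(G)$, and the second term contributes $-\varepsilon p^dc_b(G)$. $\square$

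For an arbitrary zip on $S$, let $\hat S\to S$ be the smooth scheme of all triples $(E,C,\varphi)$ of sign $\varepsilon$ on the bundle $H$. Its tautological zip is versal, and the given zip is a section $s$. We define $[A_\sigma]$ by applying $s^!$ to the class of the reduced locus in $\hat S$. As before, this is a sum of the components with positive multiplicities if they have the expected codimension. For a versal zip it is the class of the reduced locus.

**(8.2) Theorem.** *Let $H$ be an orthogonal zip of type $(r,b)$ and sign $\varepsilon$ on $S$, and let $\sigma$ be admissible. Every component of $A_\sigma$ has codimension at most $b-\sigma+1$. Let $\Phi_\sigma(u,v)$ be the part of degree $\nu=b-2\sigma+2$ of $D^{\sigma-1}\big(e(u)e(v)\big)$. Then*
$$[A_\sigma]=\tfrac12\big(\Phi_\sigma(-1,p)-\varepsilon\,p^{\nu/2}\,\Phi_\sigma(-1,1)\big)\quad\text{in } CH^{b-\sigma+1}_{\mathbb Q}(S).$$
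*For the middle cohomology of a family of varieties of dimension $2j$ we have $e(t)=c_t(F^j)$.*

*Proof.* Passing to $\hat S$ we may assume that $H$ is versal. The bound on the codimension then follows from (5.4). For $\sigma=1$ the formula is (8.1) combined with (9).

Let $\sigma\ge2$, so that $b\ge2$. On $Y^\circ$ we have $E'\cong E$ and $C^+/C\cong\ell^{\,p}$. So the reduction has $q'(t)=q(t)(1-zt)/(1-pzt)$, and its series is $e'(t)=e(t)/(1-zt)$. It is versal and has the same $\varepsilon$, and the pair $(b-2,\sigma-1)$ gives the same $\nu$. Let $\Phi'$ be the part of degree $\nu$ of $D^{\sigma-2}\big(e'(u)e'(v)\big)$. By induction we have on $Y^\circ$
$$[A'_{\sigma-1}]=\tfrac12\big(\Phi'(-1,p)-\varepsilon\,p^{\nu/2}\,\Phi'(-1,1)\big).\tag{11}$$

Let $\bar Y\subset\mathbb P(P)$ be the zero scheme of $\ell\to Q$. It is the union of $Y^\circ$ and $\tilde A$. Its components have dimension at least $\dim S-1$. So by (7) the open set $Y^\circ$ is dense, and $\bar Y$ has class $c_N(Q\otimes\ell^\vee)$.

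The cycles in (11) have dimension $\dim S-b+\sigma-1$, which exceeds $\dim\tilde A$. Therefore (11) remains true on $\bar Y$ for the closure of $A'_{\sigma-1}\cap Y^\circ$. By (5.4) this closure has direct image $[A_\sigma]$. So $[A_\sigma]$ is obtained by applying $\partial$ to the right hand side of (11). Since $\partial$ acts on coefficients, it commutes with $D$, and (7.1) gives $\partial\Phi'=\Phi_\sigma$. $\square$

For example, for odd $b$ and with $c_i=c_i(F^j)$ we have
$$[A_1]=\tfrac12\sum_{i=0}^b(-1)^ip^{\,b-i}c_i\,c_{b-i}.$$
For $b=5$ we have
$$[A_2]=\tfrac12(p-1)(p^2-1)\big((p^2+1)^2c_4-p^2c_1c_3\big).$$

## 9. Surfaces and Other Special Cases

Let $p\neq 2$ and let $f$ be a family of surfaces as in Section 3, with $p_g\ge1$ and with torsion-free crystalline cohomology. Let $H$ be $H^2_{\rm dR}$, or the orthogonal complement of a set of divisor classes whose Gram determinant is prime to $p$. Assume $b\ge1$. The isomorphisms $\varphi_i$ give $c_t(H)=c_{pt}(H)$, hence $c_t(H)=1$. So
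$$c_t(F^1)=1/c_{-t}(f_*\Omega^2_{\mathcal X/S})=\sum_m s_mt^m$$
is the series of Segre classes of the Hodge bundle.

**(9.1) Corollary.** *For $1\le m\le b+p_g$, the locus where the formal Brauer group has height at least $p_g+m$ has class $(p)_ms_m$. The locus where it has infinite height is $A_\sigma$ for the largest admissible $\sigma$, and*
$$[A_\sigma]=\begin{cases}\frac12\,(p)_m\,s_m, & m=(b+1)/2, &\text{if $b$ is odd},\\[3pt] (p)_m\,s_m, & m=b/2, &\text{if }\varepsilon=-1,\\[3pt] \frac1{2(p+1)}\,(p)_m\,s_m, & m=b/2+1, &\text{if }\varepsilon=1.\end{cases}$$
*Its components have codimension at most $m$, and it is non-empty if $s_m\neq0$.*

*Proof.* The first assertion follows from (4.2) and (7.2), and the description of the locus of infinite height from (5.2). The three cases have $\nu=1,0,2$. For $\sigma=1$ the formula of (8.2) then reads $\frac12(p-1)e_1$, $1$ and $\frac12(p-1)^2e_2$ respectively. By (7.1) each step of the induction in (8.2) replaces $e_i$ by $(p^{i+1}-1)e_{i+1}$. $\square$

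For odd $b$ and $m=(b+1)/2$ we see that $[S_m]=2[A_m]$. So the multiplicity two of the supersingular locus noted in [G-K] persists for every geometric genus.

**(9.2) Example.** For polarized K3 surfaces of degree prime to $p$ we have $b=19$ and $e(t)=1/(1-\lambda t)$. Theorem (7.2) is then the formula of [G-K]. By induction one finds
$$D^m\big(e(u)e(v)\big)=\frac{(p)_m\,\lambda^m}{\prod_{i=0}^m(1-p^i\lambda u)(1-p^i\lambda v)}.$$
For $m=\sigma-1$ and $(u,v)=(-t,pt)$ the odd part of this series is
$$\frac{(p)_\sigma\,\lambda^\sigma t}{\prod_{i=0}^\sigma(1-p^{2i}\lambda^2t^2)}.$$
Taking the coefficient of $t^{21-2\sigma}$ gives
$$[A_\sigma]=\frac12\,\frac{(p^{2(11-\sigma)}-1)\cdots(p^{18}-1)(p^{20}-1)}{(p+1)(p^2+1)\cdots(p^\sigma+1)}\,\lambda^{20-\sigma},$$
which is the formula of [E-vdG].

**(9.3) Example.** For $H^1$ of an abelian variety of dimension $g$ and $p$-rank $f_0$, the first height is $2g-f_0$. So Theorem (7.2) gives the class $(p)_m\lambda_m$ of [G] for the locus of $p$-rank at most $g-m$, where $\lambda_m$ is the $m$-th Chern class of the Hodge bundle. For $g=1$ this is the class $(p-1)\lambda_1$ behind Deuring's formula.
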